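# Finite rigidity of the Torelli complex under arbitrary graph homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed orientable surface of genus $g\ge3$. We exhaust the Torelli graph of $S$ by finite subgraphs $X$ such that every graph homomorphism from $X$ to the Torelli graph of a closed orientable surface of genus at most $g$ is induced by a homeomorphism. We assume neither injectivity nor preservation of intersections or vertex types. The same holds for the separating curve graph and for the graph of genus one separating curves. Both genus bounds are sharp.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus $g$. A *curve* is an isotopy class of essential simple closed curves. A *bounding pair* is a pair of distinct, disjoint, nonseparating curves whose union separates $S$. We consider three graphs.

* The *Torelli graph* $\mathcal T(S)$ has as vertices the separating curves and the bounding pairs. Distinct vertices are adjacent if their curves have pairwise geometric intersection number zero.
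* $\mathcal S(S)$ is the subgraph induced on the separating curves.
* $\mathcal H(S)$ is the subgraph induced on the curves that bound a one-holed torus.

The Torelli complex is the flag complex of $\mathcal T(S)$. The Torelli building of Farb and Ivanov is this complex together with a marking of the vertex types and of certain triangles. A *homomorphism* of graphs is a map on vertices that sends adjacent vertices to adjacent vertices. It may identify non-adjacent vertices or make them adjacent.

### Previous results

* Farb and Ivanov [FI] proved that for $g\ge5$ every automorphism of the Torelli building is induced by a homeomorphism.
* Brendle and Margalit [BM1] proved this for $g\ge3$, without the marking, and also for $\mathcal S(S)$. They later treated automorphisms of a large class of complexes [BM2].
* Kida [K2] proved that for $g\ge3$ every *superinjective* self-map of $\mathcal T(S)$ or $\mathcal S(S)$ is induced by a homeomorphism, completing an argument in [BM1]. A superinjective map preserves both disjointness and intersection. Kida also treats surfaces with boundary, which we do not consider.
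* Huang and Tshishiku [HT] found a finite subgraph of $\mathcal S(S)$ that is rigid for maps preserving both disjointness and intersection. They left open whether it is rigid for locally injective maps, and asked whether there are finite rigid sets of arbitrarily large diameter.

Exhaustions by finite rigid sets are known for the curve graph [AL1, AL2] and the nonseparating curve graph [dP]. Rigidity of endomorphisms is also known for those two graphs [He, Ir]. To my knowledge neither property was known for $\mathcal T(S)$ or $\mathcal S(S)$, and it was not known that their injective endomorphisms are automorphisms.

### The new result

**Theorem A.** *Let $g\ge3$ and let $\Gamma$ be one of $\mathcal T,\mathcal S,\mathcal H$. There are finite induced subgraphs $X_1\subset X_2\subset\cdots$ with union $\Gamma(S)$ that have the following property. For every $k$ and every closed connected orientable surface $S'$ of genus at most $g$, every graph homomorphism $X_k\to\Gamma(S')$ is induced by a homeomorphism $S\to S'$, unique up to isotopy.*

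By uniqueness, the homeomorphisms obtained from the restrictions of one homomorphism to the $X_k$ agree. This gives:

**Corollary B.** *Under the same hypotheses, every graph homomorphism $\Gamma(S)\to\Gamma(S')$ is induced by a homeomorphism. In particular, every endomorphism of the Torelli graph is an automorphism induced by a homeomorphism of $S$.*

Corollary B contains the Farb–Ivanov theorem. For closed surfaces it replaces superinjectivity in Kida's theorem by preservation of edges alone. Theorem A further replaces the whole graph by finite pieces of it.

Locally injective simplicial maps are homomorphisms. So Theorem A also gives finite subgraphs of $\mathcal S(S)$ of arbitrarily large diameter that are rigid for locally injective maps. We make no claim about the particular subgraph in [HT].

**Sharpness.** For $g=2$ the three graphs are infinite and have no edges, so they have uncountably many automorphisms. The bound on the genus of $S'$ cannot be raised either. Give $S$ a hyperbolic metric, remove a point lying on no simple closed geodesic, and identify the punctured surface with the complement of a one-holed torus in a surface $S'$ of genus $g+1$. Taking geodesic representatives embeds $\Gamma(S)$ in $\Gamma(S')$.

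### Method

The main new step is Proposition 3.3. It uses the star relation to show that the homology of the images of certain one-holed tori satisfies a linear equation. Section 4 then recovers a chain of curves from this homological information and disjointness alone. Section 5 constructs the homeomorphism, and Section 6 provides the exhaustion. We do not use Ivanov's theorem on automorphisms of the curve complex.

Several ideas are borrowed. Encoding a nonseparating curve by two one-holed tori comes from [BM1]. Cyclic chains and uniquely determined vertices are used in [AL1, AL2, HT]. Our inductions on word length follow Putman [Pu]. Proposition 3.3 was suggested by Gleason's theorem on frame functions [Gl] and the integral Kochen–Specker theorem [BMR], although neither is used.

## 2. Preliminaries

From now on $g\ge3$ and $n=2g+2$. We write $\mathrm{Mod}(S)$ for the orientation-preserving mapping class group, $T_a$ for a Dehn twist, and $i(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for geometric and algebraic intersection numbers. Homology is rational unless stated otherwise. We use the change of coordinates principle and other standard facts from [FM]. When needed, curves and boundaries of subsurfaces are represented by hyperbolic geodesics.

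### Handles

A *handle* is an isotopy class of one-holed tori in $S$. We identify it with its boundary, a vertex of $\mathcal H(S)$. Its homology is a symplectic plane $V(K)\subset H_1(S)$. If $i(a,c)=1$, we write $N(a,c)$ for the unique handle containing $a$ and $c$. The following facts are standard.

**(F1)** Each line in $V(K)$ is spanned by exactly one nonseparating curve of $K$. An essential arc in $K$ misses exactly one such curve. Disjoint essential arcs miss curves that are equal or meet once.

**(F2)** If $i(a,c)=1$, exactly two curves of $N(a,c)$ meet both $a$ and $c$ once. They are $T_a^{e}c=T_c^{-e}a$ for $e=\pm1$. Also $T_aT_c\,a=c$.

**(F3)** The curves of a vertex adjacent to a handle $K$ miss the interior of $K$. In particular, adjacent handles are disjoint and have orthogonal planes.

**(F4)** Two distinct handles in a two-holed torus $P$ fill $P$. Their planes intersect nontrivially, since $\dim H_1(P)=3$.

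**Lemma 2.1.** *If $V,V'$ are symplectic planes with $V\cap V'\ne0$, then $V'\cap V^\perp=0$.*

*Proof.* Take $0\ne v\in V\cap V'$. A vector in $V'\cap V^\perp$ is orthogonal to $v$ within the symplectic plane $V'$, so it is a multiple of $v$. It therefore lies in $V\cap V^\perp=0$. ∎

### Cliques

A *maximum clique* is a clique of largest size. We use the following facts; see [K1, Lemma 3.3 and Proposition 3.4].

* A maximum clique of $\mathcal H(S)$ has $g$ vertices.
* A maximum clique of $\mathcal S(S)$ has $2g-3$ vertices, exactly $g$ of which are handles.
* A maximum clique of $\mathcal T(S)$ has $\binom g2$ vertices. For $g\ge4$ it consists of $g-1$ handles and all pairs from a family of $g-1$ curves, any two of which form a bounding pair. The family cuts $S$ into $g-1$ two-holed tori, each containing one of the handles.

In genus at most two the graphs have no edges. So if a subgraph containing a maximum clique of $\Gamma(S)$ maps homomorphically to $\Gamma(S')$, then $S'$ has genus at least $g$. Each $X_k$ will contain a maximum clique, so we may assume $S'=S$.

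### Cyclic chains

A *cyclic chain* is a sequence of curves $(c_i)_{i\in\mathbb Z/n}$ in which consecutive curves meet once and all other pairs have intersection number zero. Its *handles* are the $N(c_i,c_{i+1})$. Two of them are disjoint if their indices have cyclic distance at least 3.

Here is the standard example. Write $S$ as a double cover of the sphere, branched over equally spaced points $p_i$ ($i\in\mathbb Z/n$) on the equator. Let $a_i$ be the preimage of the equatorial arc $p_ip_{i+1}$. Put
$$C=(a_i),\qquad H_i=N(a_i,a_{i+1}),\qquad \sigma_i=T_{a_i}.$$
Let $\iota$ be the deck involution and $\rho$ a lift of the reflection in the equator. Both preserve each $a_i$. The map $\iota$ reverses the orientation of each $a_i$, and $\rho$ reverses the orientation of $S$.

Every cyclic chain is $mC$ for some $m\in\mathrm{Mod}(S)$. Indeed, chains of length $2g$ form a single orbit, and $a_{2g+1}$ and $a_0$ are the only curves disjoint from $a_1,\dots,a_{2g-1}$ and from $a_2,\dots,a_{2g}$, respectively.

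Let $\gamma$ be a round circle, orthogonal to the equator, that separates $p_1,\dots,p_4$ from the other branch points. Its preimage is a bounding pair $\{b,\iota b\}$. The two sides of this pair are regular neighbourhoods of $a_1\cup a_2\cup a_3$ and of $a_5\cup\dots\cup a_{n-1}$. The curve $b$ meets $a_0$ and $a_4$ once each and misses the other $a_i$.

By Humphries' theorem, $\sigma_1,\dots,\sigma_{2g},T_b$ generate $\mathrm{Mod}(S)$. The corresponding twists also generate the mapping class group of a surface of genus at least two with one boundary component [FM, Chapter 4].

### Forced assertions

Fix $\Gamma$. Throughout, $\varphi$ is a homomorphism from an induced subgraph of $\Gamma(S)$ to $\Gamma(S)$. An assertion about $\varphi$ is *forced* if there is a finite set $Y$ of vertices such that the assertion holds for every $\varphi$ whose domain contains $Y$. A consequence of finitely many forced assertions is forced.

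**Convention.** In Sections 3 and 5, a statement about $\varphi$ means that it is forced for each fixed choice of the curves, handles and mapping classes named in it. Each proof uses finitely many vertices and finitely many instances of earlier statements, all chosen independently of $\varphi$.

## 3. Handles and their homology

**Lemma 3.1.** *If $\Gamma=\mathcal T$ and $H$ is a handle, then $\varphi(H)$ is a handle.*

*Proof.* By change of coordinates we may take $H=H_0$. Put $u_i=\varphi(H_i)$. The handles $H_i,H_{i+1}$ lie in a two-holed torus $P_i$, a neighbourhood of $a_i\cup a_{i+1}\cup a_{i+2}$. Its boundary is a bounding pair.

*Case $g\ge4$.* There is a clique $\kappa$ such that $\kappa\cup\{H_i\}$ and $\kappa\cup\{H_{i+1}\}$ are both maximum cliques. Thus $u_i$ is a handle or a bounding pair.

Suppose it is a bounding pair. Then $\varphi(\kappa)$ consists of $g-1$ handles and all but one of the pairs from a family of $g-1\ge3$ curves. The remaining pairs still involve every curve of the family. So $\varphi(\kappa)$ lies in only one maximum clique, and $u_{i+1}=u_i$.

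If $u_0$ were a bounding pair, we would get $u_0=u_1=u_2=u_3$. This is impossible, since $H_0$ and $H_3$ are adjacent.

*Case $g=3$.* Every vertex is a handle or a bounding pair, and both sides of a bounding pair are two-holed tori. A nonseparating curve inside one side $P$ is not homologous to a boundary curve of $P$ or to a curve outside $P$. Two distinct disjoint nonseparating curves inside $P$ cut it into two pairs of pants, each meeting $\partial P$, so they do not separate $S$. Hence the neighbours of a bounding pair are exactly the handles in its two sides.

Let $L(u)=V(u)$ for a handle $u$. For a bounding pair $u$, let $L(u)$ be the line spanned by the class of either curve. Adjacent vertices have orthogonal spaces $L$.

Write $u\approx w$ if some edge has both ends adjacent to both $u$ and $w$. If $u\approx w$, then:

* (a) if at least one of them is a handle, $L(u)\cap L(w)\ne0$;
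* (b) if both are bounding pairs, $L(u)$ and $L(w)$ are equal or non-orthogonal.

Indeed, if the edge contains a bounding pair, then $u,w$ are handles on the same side of it, and (F4) applies. Otherwise the edge consists of two handles, and $L(u),L(w)$ lie in the symplectic plane orthogonal to both.

We claim that *if $u\approx w\approx v$, then $u$ and $v$ are not adjacent.* Suppose they are. One of them, say $u$, is a handle, and $L(v)\subset V(u)^\perp$. If $w$ is a handle, then by (a) the plane $V(w)$ meets both $V(u)$ and $V(u)^\perp$ nontrivially. This contradicts Lemma 2.1. If $w$ is a bounding pair, then $L(w)\subset V(u)$ by (a), so $L(w)\perp L(v)$. Now (a) or (b) gives $L(w)\subset L(v)\subset V(u)^\perp$, again a contradiction. This proves the claim.

The complement of $P_i$ is $P_{i+4}$. The edge $\{\partial P_i,H_{i+4}\}$ shows that $u_i\approx u_{i+1}$. If $u_i=u_{i+1}$, then $u_i\approx u_{i+2}\approx u_{i+3}$, contradicting the claim. So $u_i\ne u_{i+1}$ for all $i$.

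Suppose $u_0$ is a bounding pair. Then $w=\varphi(\partial P_0)$ is a handle in one side $P$ of $u_0$, and $u_4,u_5$ are distinct handles in the other side. They fill that side. The vertex $u_1$ is adjacent to $w,u_4,u_5$, so its curves are boundary curves of the pair of pants $P\setminus w$. Since $u_1\ne w$, we get $u_1=u_0$, a contradiction. ∎

For a handle $K$, let $\omega(K)=x\wedge y\in\Lambda^2H_1(S)$, where $x,y$ is any basis of $V(K)$ with $\langle x,y\rangle=1$. Put $\omega(u)=0$ for all other vertices. The sum of $\omega$ over any $g$ disjoint handles is the bivector $\Omega$ dual to the intersection form. Set
$$F=\omega\circ\varphi .$$

**Lemma 3.2.** *Let $\Sigma\subset S$ have genus two and one boundary component. If $\{H,K\}$ and $\{H',K'\}$ are pairs of disjoint handles in $\Sigma$, then $F(H)+F(K)=F(H')+F(K')$.*

*Proof.* If $\Gamma$ is $\mathcal H$ or $\mathcal T$, let $\kappa$ consist of $g-2$ disjoint handles outside $\Sigma$. If $\Gamma=\mathcal S$, let $\kappa$ consist of $\partial\Sigma$ and $2g-6$ further disjoint separating curves outside $\Sigma$.

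The images of $\kappa\cup\{H,K\}$ and $\kappa\cup\{H',K'\}$ are cliques containing exactly $g$ handles. This follows from Lemma 3.1 for $\mathcal T$, and from the description of maximum cliques for $\mathcal H$ and $\mathcal S$. So $F$ sums to $\Omega$ over both sets. ∎

**Proposition 3.3.** *Let $H,H'$ be consecutive handles of a cyclic chain. There is a handle $H''$, independent of $\varphi$, such that*
$$F(H)+F(H'')=2F(H').\tag{1}$$

*Proof.* We build one instance of (1) and then change coordinates.

Let $W$ be the torus $(\mathbb R/3\mathbb Z)\times(\mathbb R/\mathbb Z)$ with small open discs about $(1,0),(2,0),(3,0)$ removed. Call the boundary curves $x_1,x_2,x_3$. Let $\alpha_j$ be the vertical circle with first coordinate $j+\frac12$, and $\beta$ the horizontal circle at height $\frac12$. The star relation [Ge] states that
$$(T_{\alpha_1}T_{\alpha_2}T_{\alpha_3}T_\beta)^3=T_{x_1}T_{x_2}T_{x_3}.\tag{2}$$

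To obtain $S$, attach to $W$ a pair of pants $\Pi$ with boundary $x_1\cup x_2\cup z$. Then attach a connected surface of genus $g-3$ with boundary $z\cup x_3$.

Let $y$ be the horizontal segment of $W$ at height $0$ from $x_1$ to $x_2$, closed up by an arc in $\Pi$. Let $y'$ be the corresponding segment from $x_2$ to $x_3$, closed up by an arc outside $W$ that crosses $z$ once and misses $y$. Put
$$H=N(x_1,y),\qquad K=N(z,y'),\qquad t=T_{x_2}.$$
The handles $H,K$ are disjoint. The twist $T_{\alpha_1}$ fixes $K$, while $T_{\alpha_2},T_{\alpha_3},T_\beta$ fix $H$. All four fix $x_2$.

A regular neighbourhood $\Sigma$ of $\Pi\cup y\cup y'$ has Euler characteristic $-3$ and contains $H$ and $K$. So it has genus two and one boundary component.

Write $\Delta(u)=F(tu)-F(u)$. Let $m$ be a word in the four twists. Then $m\Sigma$ contains $x_2$, so $t$ preserves $m\Sigma$. Lemma 3.2, applied to $\{mH,mK\}$ and $\{tmH,tmK\}$, gives
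$$\Delta(mH)=-\Delta(mK).$$
If $s$ is one of the four twists, then $\Delta(msH)=\Delta(mH)$. This is immediate if $s$ fixes $H$. If $s$ fixes $K$, then
$$\Delta(msH)=-\Delta(msK)=-\Delta(mK)=\Delta(mH).$$

Apply this along the twelve letters of the left side of (2). The right side of (2) sends $H$ to $tH$, because $T_{x_1}$ and $T_{x_3}$ fix $H$. Hence $\Delta(tH)=\Delta(H)$, that is,
$$F(H)+F(t^2H)=2F(tH).$$

Finally, $(x_1,y,x_2)$ is a chain with connected complement, so a mapping class takes it to $(a_1,a_2,a_3)$. This takes $(H,tH)$ to $(H_1,\sigma_3H_1)$. By (F2), $\sigma_1\sigma_2\sigma_3$ sends $a_1$ to $a_2$ and $a_2$ to $a_3$. So $\sigma_1\sigma_2$ takes $(H_1,\sigma_3H_1)$ to $(H_1,H_2)$. Every pair of consecutive handles of a cyclic chain is a translate of this pair, and the whole construction translates with it. ∎

**Corollary 3.4.** *The image of a handle is a handle. If $H,H'$ are consecutive handles of a cyclic chain, then $V(\varphi H)\cap V(\varphi H')\ne0$.*

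*Proof.* The first statement remains to be proved only for $\mathcal S$. The linear functional $x\wedge y\mapsto\langle x,y\rangle$ sends $\omega(u)$ to $1$ if $u$ is a handle and to $0$ otherwise. Applying it to (1) shows that $\varphi(H)$ is a handle if and only if $\varphi(H')$ is.

Any two disjoint handles are a translate of $(H_0,H_3)$. So among $g$ disjoint handles, either all map to handles or none does. The second alternative is impossible, since a clique of $\mathcal S(S)$ contains at most $g-3$ vertices that are not handles.

For the second statement, square the identity $F(H'')=2F(H')-F(H)$ in the exterior algebra. All three bivectors are decomposable, so $F(H)\wedge F(H')=0$. Thus the two planes intersect nontrivially. ∎

## 4. Recognising a cyclic chain

**Proposition 4.1.** *Let $(K_i)_{i\in\mathbb Z/n}$ be handles and put $V_i=V(K_i)$. Suppose that*

1. *$K_i$ and $K_j$ are disjoint whenever $i,j$ have cyclic distance at least 3;*
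2. *$V_{i-1}\cap V_i\ne0$ for all $i$.*

*Then there is a unique cyclic chain $(c_i)$ with $K_i=N(c_i,c_{i+1})$. The curve $c_2$ is determined by any one of the pairs $(K_1,K_2)$, $(K_1,K_{-1})$, $(K_2,K_4)$.*

*Proof.* **Step 1: homology.** Choose $0\ne v_i\in V_{i-1}\cap V_i$. Then $v_i\perp V_{i+2}$, since $V_{i-1}\perp V_{i+2}$. By Lemma 2.1, the vector $v_{i+1}\in V_{i+1}$ is not orthogonal to $V_{i+2}$. So $v_i,v_{i+1}$ is a basis of $V_i$, and
$$\langle v_i,v_{i+1}\rangle\ne0.$$
For $2\le d\le n/2$ the handles $K_{i-1}$ and $K_{i+d}$ are disjoint, because $n\ge8$. So $\langle v_i,v_{i+d}\rangle=0$.

It follows by induction that any $k\le n-2$ consecutive vectors $v_i$ are independent, since the next vector pairs nontrivially with the last of them and with no other. In particular, $V_{i-1}\cap V_i=\mathbb Qv_i$.

**Step 2: $K_0$ and $K_1$ lie in a two-holed torus.** Consecutive handles intersect, since their planes are not orthogonal. Let $P$ be a regular neighbourhood of $K_0\cup K_1$ together with its complementary discs. The connected set $K_4\cup\dots\cup K_{n-3}$ lies in one complementary component $Q$ of $P$.

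The image of $H_1(P)$ in $H_1(S)$ contains the 3-dimensional space $U=V_0+V_1$. The image of $H_1(Q)$ contains the $2g-3$ independent vectors $v_4,\dots,v_{n-2}$. The two images are orthogonal, so they equal $U$ and $U^\perp$.

The intersection form on $U$ has rank 2, so $U\cap U^\perp$ is a line. The form on $U^\perp$ therefore has rank $2g-4$. Thus $P$ has genus one and $Q$ has genus $g-2$. Each has at least two boundary components, since its intersection form is degenerate. Hence
$$\chi(P)\le-2,\qquad \chi(Q)\le4-2g.$$
No complementary component of $P$ is a disc, and $\chi(S)=2-2g$. So both inequalities are equalities, and $P$ is a two-holed torus. If $x$ is the class of one of its boundary curves, then
$$U=V_0\oplus\mathbb Qx=V_1\oplus\mathbb Qx .$$

**Step 3: $K_0$ and $K_1$ share a curve.** We have $v_3\perp V_0$ and $\langle v_3,v_2\rangle\ne0$, so $\langle v_3,x\rangle\ne0$. The curve of $K_3$ spanning $\mathbb Qv_3$ therefore contains an arc $\ell_0\subset P$ joining the two boundary components of $P$. This arc misses $K_0$.

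Likewise $v_{-1}\perp V_1$ and $\langle v_{-1},v_0\rangle\ne0$. So the curve of $K_{-2}$ spanning $\mathbb Qv_{-1}$ contains an arc $\ell_1\subset P$ that joins the two boundary components and misses $K_1$. The indices $3$ and $-2$ have cyclic distance $\min(5,n-5)\ge3$. Hence $\ell_0$ and $\ell_1$ are disjoint.

Cutting $P$ along $\ell_j$ gives a one-holed torus containing $K_j$, and hence isotopic to $K_j$. Any properly embedded arc in a one-holed torus misses some nonseparating curve. Apply this to $\ell_1$ in $P$ cut along $\ell_0$. We obtain a nonseparating curve $c_1$ missing both arcs, so $c_1$ lies in both $K_0$ and $K_1$.

Shifting indices gives a nonseparating curve $c_i$ in both $K_{i-1}$ and $K_i$, for every $i$. Its class spans $\mathbb Qv_i$.

**Step 4: intersection numbers.** For $2\le d\le n/2$, the curves $c_i\subset K_{i-1}$ and $c_{i+d}\subset K_{i+d}$ are disjoint.

By Step 1, both $c_{i-1}$ and $c_{i+2}$ meet $K_i$, and neither lies in it. So each contains an essential arc of $K_i$. These two arcs are disjoint. The first misses $c_{i+1}$ and the second misses $c_i$. Since $c_i\ne c_{i+1}$, (F1) gives $i(c_i,c_{i+1})=1$. Thus $(c_i)$ is a cyclic chain with handles $K_i$.

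Finally,
$$\mathbb Qv_2=V_1\cap V_2=V_1\cap V_{-1}^\perp=V_2\cap V_4^\perp .$$
With (F1), this proves the last assertion. Shifting indices gives uniqueness. ∎

## 5. Constructing the homeomorphism

By Corollary 3.4 and Proposition 4.1, $\varphi$ sends the handles of a cyclic chain $C'$ to the handles of a unique cyclic chain $\varphi_*C'$. We show that this defines a map on nonseparating curves.

Let $R$ be the complement of $H_1$. It is a regular neighbourhood of $a_4\cup\dots\cup a_{n-1}$ and has genus $g-1\ge2$. Let $b'$ be a boundary curve of a neighbourhood of $a_{n-3}\cup a_{n-2}\cup a_{n-1}$. It meets only $a_{n-4}$ and $a_0$ among the $a_i$, so it misses $a_1,a_2,a_3$.

**Lemma 5.1.** *The stabiliser of $a_2$ in $\mathrm{Mod}(S)$ is generated by $\iota,\ \sigma_2,\ \sigma_0,\ \sigma_4,\dots,\sigma_{n-1}$ and $T_{b'}$.*

*Proof.* By Humphries' theorem, $\sigma_4,\dots,\sigma_{n-1},T_{b'}$ generate $\mathrm{Mod}(R)$. The map $\iota$ reverses $a_2$. The subgroup preserving the orientation of $a_2$, taken modulo $\langle\sigma_2\rangle$, is the pure mapping class group $G$ of $S\setminus a_2$. So it suffices to show that $\mathrm{Mod}(R)$ and $\sigma_0$ generate $G$.

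The surface $S\setminus a_2$ is the union of $R$ and a disc with two punctures $q,q'$. The curve $a_0$ crosses this disc in one arc, which separates the punctures. Consider the Birman exact sequence for forgetting $q$. The group $\mathrm{Mod}(R)$ surjects onto the quotient. The point-pushing kernel is identified with $\pi_1(R)$, based on $\partial R$, compatibly with the action of $\mathrm{Mod}(R)$.

Sliding $a_0$ across $q$ gives a curve $a_0'\subset R$, and $\sigma_0T_{a_0'}^{-1}$ pushes $q$ along a nonseparating simple loop. Up to inversion, the $\mathrm{Mod}(R)$-orbit of this loop contains a standard generating set of $\pi_1(R)$. So the subgroup generated contains the kernel. ∎

**Lemma 5.2.** *If a curve $a$ belongs to two cyclic chains $C',C''$, then the curves of $\varphi_*C'$ and $\varphi_*C''$ corresponding to $a$ are equal.*

*Proof.* After shifting indices and changing coordinates, we may take $a=a_2$, $C'=C$ and $C''=mC$ with $m$ fixing $a_2$. Each generator in Lemma 5.1 fixes both handles of one of the pairs in Proposition 4.1:

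* $\sigma_4$ fixes $H_1$ and $H_{-1}$;
* $\sigma_0$ fixes $H_2$ and $H_4$;
* the other generators fix $H_1$ and $H_2$.

So if $s$ is a generator or its inverse, the chains $\varphi_*(mC)$ and $\varphi_*(msC)$ have the same curve of index 2. Induct on the word length of $m$. ∎

For each nonseparating curve $a$, fix a cyclic chain containing it, and let $\Phi(a)$ be the corresponding curve of the image chain. By Lemma 5.2, $\Phi$ sends each cyclic chain $C'$ to $\varphi_*C'$.

Two curves meeting once are consecutive in some cyclic chain. Two disjoint curves with connected complement occur with indices 1 and 3 in some cyclic chain. Therefore:

**(P1)** If $i(a,c)=1$, then $i(\Phi a,\Phi c)=1$ and $\varphi(N(a,c))=N(\Phi a,\Phi c)$.

**(P2)** If $a,c$ are disjoint and their union has connected complement, then $i(\Phi a,\Phi c)=0$.

Let $i(a,c)=1$ and $e=\pm1$. The curve $T_a^ec$ meets $a$ and $c$ once, and $N(a,T_a^ec)=N(a,c)$. By (P1) and (F2), there is a unique sign $\varepsilon_e(a,c)$ such that
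$$\Phi(T_a^ec)=T_{\Phi a}^{\,e\,\varepsilon_e(a,c)}(\Phi c).$$
Put $\varepsilon=\varepsilon_+(a_1,a_2)$.

**Lemma 5.3.** *We have $\varepsilon_e(a,c)=\varepsilon$.*

*Proof.* The identity in (F2) gives
$$\varepsilon_e(a,c)=\varepsilon_{-e}(c,a).\tag{3}$$
Let $(c_i)$ be a cyclic chain. By (P2), the $\Phi$-images of $T_{c_i}^ec_{i-1}$ and $T_{c_i}^ec_{i+1}$ are disjoint. Their algebraic intersection number is, up to sign, $\varepsilon_e(c_i,c_{i-1})-\varepsilon_e(c_i,c_{i+1})$. So these two signs are equal. Together with (3), this gives
$$\varepsilon_+(c_i,c_{i+1})=\varepsilon_-(c_{i+1},c_i)=\varepsilon_-(c_{i+1},c_{i+2})=\varepsilon_+(c_{i+2},c_{i+1})=\varepsilon_+(c_{i+2},c_{i+3}).$$

Thus, for $m\in\mathrm{Mod}(S)$, the sign $\varepsilon_+(ma_j,ma_{j+1})$ is the same for all $g+1$ odd values of $j$. A Humphries generator or its inverse, $s$, moves only two of the $a_i$. So it fixes some pair $(a_j,a_{j+1})$ with $j$ odd, and the common sign is the same for $m$ and $ms$. By induction on word length, it equals $\varepsilon$.

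Every ordered pair of curves meeting once is $(ma_1,ma_2)$ for some $m$. This proves the lemma for $e=1$, and (3) gives the case $e=-1$. ∎

**Proposition 5.4.** *For every finite set $A$ of handles, it is forced that $\varphi$ agrees on $A$ with a homeomorphism of $S$.*

*Proof.* Choose a homeomorphism $f$ with $f(a_i)=\Phi(a_i)$ for all $i$. Replacing $f$ by $f\rho$ if necessary, we arrange that $f$ preserves orientation exactly when $\varepsilon=1$.

By (P2), $f^{-1}\Phi(b)$ misses every $a_i$ with $i\ne0,4$. So it is $b$ or $\iota b$. Replacing $f$ by $f\iota$ if necessary, we have $\Phi=f$ on the set $\mathcal G=\{a_0,\dots,a_{n-1},b\}$.

We show by induction on the word length of $m\in\mathrm{Mod}(S)$ that $\Phi=f$ on $m\mathcal G$. Assume this for $m$. Let $c,d\in\mathcal G$ and $s=T_d^e$ with $e=\pm1$. If $i(c,d)=0$, then $msc=mc$. Otherwise $i(c,d)=1$, and Lemma 5.3 gives
$$\Phi(msc)=\Phi(T_{md}^e\,mc)=T_{f(md)}^{\,e\varepsilon}\big(f(mc)\big)=f(T_{md}^e\,mc)=f(msc).$$
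This completes the induction.

Each handle in $A$ is $N(ma_1,ma_2)$ for some $m$. By (P1), $\varphi$ and $f$ agree on it. ∎

## 6. A finite set that determines every vertex

Proposition 5.4 controls $\varphi$ on $A$ using a larger finite set. We must also control $\varphi$ on the added vertices.

A finite set $E$ of handles *pins* a vertex $u$ if $u$ is the only vertex of $\mathcal T(S)$ adjacent to every member of $E$. For a set $A$ of handles, let $\mathrm{cl}(A)$ be the set of handles obtainable from $A$ in finitely many steps, where each step adds a handle pinned by handles already obtained. This is a closure operation, and it commutes with homeomorphisms.

**Proposition 6.1.** *There is a finite set $A$ of handles such that $\mathrm{cl}(A)$ contains every handle.*

We use the following criterion.

**Lemma 6.2.** *Let $E$ be a finite set of handles, all disjoint from a handle $H$. Suppose there is a finite family of nonseparating curves, each lying in a member of $E$, whose union is connected and whose classes in $H_1(S;\mathbb F_2)$ span a space of dimension $2g-2$. Then $E$ pins $H$.*

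*Proof.* The classes span $H_1(S\setminus H;\mathbb F_2)$. So a regular neighbourhood of the family is a connected subsurface of genus $g-1$ in $S\setminus H$. Its complement in $S\setminus H$ consists of discs and a collar of $\partial H$. By (F3), a vertex adjacent to all of $E$ has its curves in $H$. The only such vertex is $\partial H$. ∎

Recall that $H_1(S;\mathbb F_2)$ is the space of even subsets of $\mathbb Z/n$ modulo complementation. The preimage of an arc from $p_i$ to $p_j$ has class $\{i,j\}$. The intersection form is the parity of the size of the intersection.

Regard each hemisphere as a Poincaré disc. For a three-element set $I\subset\mathbb Z/n$, take the northern ideal triangle with vertices $p_i$, $i\in I$. The preimage of a small neighbourhood of this triangle in the sphere is a handle $I^+$. Define $I^-$ in the same way using the southern hemisphere.

If $I\cap J=\emptyset$, then $I^+$ and $J^-$ are disjoint. If $I$ consists of three consecutive indices, then $I^+=I^-$. Let $D$ be the finite set of all the $I^\pm$, and let $B$ be the group generated by all the $\sigma_i$.

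**Lemma 6.3.** *The set $\mathrm{cl}(D)$ is $B$-invariant.*

*Proof.* Consider the half twist that moves $p_1$ to $p_2$ through the northern hemisphere and $p_2$ to $p_1$ through the southern one. It lifts to $\sigma\in\{\sigma_1,\sigma_1^{-1}\}$. The map $\rho$ and the lifts of rotations permuting the $p_i$ preserve $D$. The group they generate conjugates $\sigma$ to every $\sigma_i^{\pm1}$. So it suffices to prove $\sigma D\subset\mathrm{cl}(D)$.

Call a handle $u$ *good* if $\sigma u\in\mathrm{cl}(D)$. A handle pinned by good handles is good. If $I$ contains both or neither of $1,2$, then $\sigma$ fixes $I^\pm$. For $j,k\notin\{1,2\}$,
$$\sigma\{1,j,k\}^+=\{2,j,k\}^+,\qquad \sigma\{2,j,k\}^-=\{1,j,k\}^- .$$
So it remains to treat
$$u^+_{jk}=\{2,j,k\}^+,\qquad u^-_{jk}=\{1,j,k\}^- .$$

Let $J=(\mathbb Z/n)\setminus\{1,2,j,k\}$ and let $l,m\in J$ be distinct. Consider $u^-_{lm}$ together with the good handles $I^-$ for $I\subset J$. All are disjoint from $u^+_{jk}$. The sides of their triangles form a connected graph on the $2g-1$ points indexed by $J\cup\{1\}$. The preimages of these sides satisfy the hypotheses of Lemma 6.2, so these handles pin $u^+_{jk}$.

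Hence $u^+_{jk}$ is good if $u^-_{lm}$ is. Symmetrically, $u^-_{jk}$ is good if $u^+_{lm}$ is.

Consider the graph of two-element subsets of a set of size $n-2\ge6$, with disjoint subsets adjacent. It is connected and contains a triangle, so any two vertices are joined by walks of both parities. Hence all the $u^\pm_{jk}$ are good as soon as one of them is. The handle $\{-1,0,1\}^-=\{-1,0,1\}^+$ is good, which finishes the proof. ∎

*Proof of Proposition 6.1.* Put
$$M=N(b,a_4),\qquad A=D\cup\{M\},\qquad Z=\mathrm{cl}(A).$$
The group $\mathrm{Mod}(S)$ is transitive on handles and is generated by $B$ and $T_b$. So it suffices to show that these preserve $Z$.

**Step 1: a rotation preserves $Z$.** The rotation $p_i\mapsto p_{i+2}$ sends $\gamma$ to a circle $\gamma'$ meeting $\gamma$ in two points. The two circles bound a bigon containing exactly two branch points, $p_3$ and $p_4$. The boundary of this bigon lifts to closed curves. So the two points of $b$ over $\gamma\cap\gamma'$ lie on the same lift of $\gamma'$, and the other lift of $\gamma'$ misses $b$.

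Choose the lift $r$ of the rotation for which $rb$ misses $b$. The curve $rb$ meets only $a_2$ and $a_6$ among the $a_i$. So $M$ and $rM=N(rb,a_6)$ are disjoint. Lemma 6.2 shows that:

* $M$ is pinned by $rM,H_1,H_6,\dots,H_{n-2}$, using the curves $a_1,a_2,rb,a_6,\dots,a_{n-1}$;
* $rM$ is pinned by $M,H_3,H_8,\dots,H_n$, using the curves $a_3,a_4,b,a_8,\dots,a_{n+1}$.

In each list the $2g-2$ curves $a_i$ form two disjoint chains of even length, so they are independent mod 2. The remaining curve meets both chains.

Since $rD=D$, it follows that $Z=\mathrm{cl}(D\cup\{rM\})=rZ$. Hence
$$Z=\mathrm{cl}(D\cup\{r^kM\})\quad\text{for all }k.\tag{4}$$

**Step 2: $B$ preserves $Z$.** The twist $\sigma_i$ fixes $M$ unless $i\in\{0,3,5\}$. It follows that $\sigma_0$ and $\sigma_3$ fix $rM$, and that $\sigma_5$ fixes $r^{-1}M$. So each $\sigma_i$ fixes some $r^kM$. It also preserves $\mathrm{cl}(D)$, by Lemma 6.3. By (4), it preserves $Z$. In particular, $BM\subset Z$.

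**Step 3: $T_b$ preserves $Z$.** It suffices to show $T_b^eA\subset Z$ for $e=\pm1$. The twist $T_b$ fixes $M$, and it fixes $I^\pm$ if the triangle misses $\gamma$.

Otherwise two vertices of the triangle lie on one side of $\gamma$ and the third lies on the other. Then $I^\pm=N(a,d)$, where $a$ is the preimage of the side missing $\gamma$ and $d$ is the preimage of a side crossing $\gamma$ once. Thus $i(a,b)=0$ and $i(a,d)=i(d,b)=1$.

Every side of a triangle is obtained from an equatorial arc by half twists that slide its endpoints within the relevant hemisphere. So $T_a,T_d\in B$. The side defining $d$ has one endpoint in $\{p_1,\dots,p_4\}$ and the other in $\{p_5,\dots,p_n\}$. It is obtained from $p_4p_5$ without using the half twists along $p_0p_1$ and $p_4p_5$. Hence $d=ma_4$ for some $m\in B$ fixing $b$, and $N(d,b)=mM$.

Using (F2) twice, we get
$$T_b^eN(a,d)=N(a,T_d^{-e}b)=T_d^{-e}N(T_d^ea,b)=T_d^{-e}N(T_a^{-e}d,b)=T_d^{-e}T_a^{-e}mM.$$
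This handle lies in $BM\subset Z$. ∎

**Lemma 6.4.** *Every vertex $u$ of $\mathcal T(S)$ that is not a handle is pinned by a finite set of handles.*

*Proof.* Each side of $u$ is a regular neighbourhood of a chain of length at least three. Let $E$ consist of the handles spanned by consecutive curves of these two chains. The vertex $u$ is adjacent to all of them. By (F3), the curves of any vertex adjacent to all of $E$ miss both chains, so they are curves of $u$. That vertex is therefore $u$. ∎

## 7. Proof of Theorem A

Let $A$ be as in Proposition 6.1. By Proposition 5.4, there is a finite set $Y_0\supset A$ of vertices of $\Gamma(S)$ such that every homomorphism to $\Gamma(S)$ defined on an induced subgraph containing $Y_0$ agrees on $A$ with a homeomorphism. Enlarge $Y_0$ so that it contains a maximum clique.

Let $Y$ be any finite set of vertices of $\Gamma(S)$. By Proposition 6.1 and Lemma 6.4, each vertex of $Y\cup Y_0$ is reached from $A$ in finitely many pinning steps. Add all the handles used in these steps. We obtain a finite set $X\supset Y\cup Y_0$ that can be ordered so that $A$ comes first and each later vertex is pinned by earlier handles.

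Let $\varphi$ be a homomorphism from the subgraph induced on $X$ to $\Gamma(S')$, where $S'$ has genus at most $g$. Since $X$ contains a maximum clique, $S'$ has genus $g$, and we identify it with $S$. There is then a homeomorphism $f$ such that $\psi=f^{-1}\varphi$ fixes $A$ pointwise.

Suppose $u\in X$ is pinned by a set $E\subset X$ that $\psi$ fixes pointwise. Then $\psi(u)$ is adjacent to every member of $E$, so $\psi(u)=u$. By induction along the ordering, $\varphi=f$ on all of $X$.

For uniqueness, let $h$ be a homeomorphism fixing $A$ pointwise. It fixes $\mathrm{cl}(A)$ pointwise, and so it fixes every handle. By (F1), $ma_2$ is the only nonseparating curve common to $mH_1$ and $mH_2$. So $h$ fixes every nonseparating curve. It preserves orientation, because $T_{a_1}a_2\ne T_{a_1}^{-1}a_2$. It therefore commutes with the Humphries generators. The centre of $\mathrm{Mod}(S)$ is trivial for $g\ge3$ [FM, Chapter 3], so $h$ is isotopic to the identity.

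Finally, enumerate the vertices of $\Gamma(S)$ as $u_1,u_2,\dots$ and put $X_0=\emptyset$. Applying the construction to $Y=X_{k-1}\cup\{u_k\}$ gives $X_k$. These subgraphs are nested, exhaust $\Gamma(S)$, and have the required property. ∎

## References

[AL1] J. Aramayona and C. J. Leininger, *Finite rigid sets in curve complexes*, J. Topol. Anal. 5 (2013), 183–203.

[AL2] J. Aramayona and C. J. Leininger, *Exhausting curve complexes by finite rigid sets*, Pacific J. Math. 282 (2016), 257–283.

[BM1] T. Brendle and D. Margalit, *Commensurations of the Johnson kernel*, Geom. Topol. 8 (2004), 1361–1384; *Addendum*, Geom. Topol. 12 (2008).

[BM2] T. Brendle and D. Margalit, *Normal subgroups of mapping class groups and the metaconjecture of Ivanov*, J. Amer. Math. Soc. 32 (2019); arXiv:1710.08929.

[BMR] M. Ben-Zvi, A. Ma and M. Reyes, *A Kochen–Specker theorem for integer matrices and noncommutative spectrum functors*, J. Algebra 491 (2017).

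[dP] R. de Pool, *Finite rigid sets of the non-separating curve complex*, arXiv:2210.05317.

[FI] B. Farb and N. V. Ivanov, *Torelli buildings and their automorphisms*, arXiv preprint, October 2014.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Ge] S. Gervais, *A finite presentation of the mapping class group of a punctured surface*, Topology 40 (2001).

[Gl] A. M. Gleason, *Measures on the closed subspaces of a Hilbert space*, J. Math. Mech. 6 (1957).

[He] J. Hernández Hernández, *Edge-preserving maps of curve graphs*, arXiv:1611.08328.

[HT] J. Huang and B. Tshishiku, *Finite rigid sets and the separating curve complex*, arXiv:2109.06986.

[Ir] E. Irmak, *Edge preserving maps of the nonseparating curve graphs, curve graphs and rectangle preserving maps of the Hatcher–Thurston graphs*, arXiv:1708.05290.

[K1] Y. Kida, *Automorphisms of the Torelli complex and the complex of separating curves*, J. Math. Soc. Japan 63 (2011), 363–417.

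[K2] Y. Kida, *The co-Hopfian property of the Johnson kernel and the Torelli group*, Osaka J. Math. 50 (2013); arXiv:0911.3923.

[Pu] A. Putman, *A note on the connectivity of certain complexes associated to surfaces*, Enseign. Math. 54 (2008).
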